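# Small representations in the exterior algebra: a canonical form of Reeder's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeder's conjecture, proved case by case by Di Trani, is a numerical formula for the graded multiplicities of a small representation in $\Lambda\mathfrak g$. We lift it to a canonical bigraded isomorphism that respects the action of the primitive invariants. We also settle the De Concini–Papi refinement of the conjecture. Their map is an isomorphism for every small representation, but it is injective for all representations only in types $A_1$ and $A_2$. The main step is an extension of Broer's restriction theorem to differential forms.

## 1. Introduction

Let $G$ be a connected complex simple group of rank $r$, with maximal torus $T$, Lie algebras $\mathfrak g\supset\mathfrak h$, Weyl group $W$, and $\nu$ positive roots. The Killing form identifies the algebras of polynomial differential forms with $\Omega(\mathfrak g)=S\mathfrak g\otimes\Lambda\mathfrak g$ and $\Omega(\mathfrak h)=S\mathfrak h\otimes\Lambda\mathfrak h$. Put
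$$A=(S\mathfrak g)^G=(S\mathfrak h)^W=\mathbb C[\psi_1,\dots,\psi_r],\qquad \mathcal H=S\mathfrak h/A_+S\mathfrak h,$$
where the $\psi_i$ are homogeneous of degrees $d_1\le\dots\le d_r$. A finite-dimensional $G$-module $V$ is *small* if none of its weights is twice a root. The dual of a small module is small.

### Previously known results

For a $W$-module $E$ set
$$P_W(E;q,y)=\sum_{j,k}\dim(\mathcal H^j\otimes\Lambda^k\mathfrak h\otimes E)^W\,q^jy^k.$$
Reeder [R, Conj. 7.1] conjectured that for small $V$,
$$\sum_n\dim(\Lambda^n\mathfrak g\otimes V)^G\,q^n=P_W(V^T;q^2,q).\tag{1}$$
Type $A$ follows from formulas of Stembridge, Kirillov–Pak and Molchanov, and the adjoint case is due to Bazlov; see [DT2] for the history. Di Trani proved (1) in types $B$ and $C$ [DT1], and in type $D$ and the exceptional types [DT2], using recurrences and computer algebra. An unpublished case-by-case verification by Stembridge is reported in [RS, §3].

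Two structural refinements have been proposed.

* Reiner and Shepler [RS, Conj. 3.2] conjectured that (1) comes from an isomorphism of $(\Lambda\mathfrak g)^G$-modules. De Concini and Papi [DP] proved this for the adjoint and little adjoint modules, and disproved it for the $\mathfrak{sl}_3$-module $S^3\mathbb C^3$.
* De Concini and Papi [DP, §7] constructed a graded linear map between the two sides of (1), for any $V$. They conjectured that it is always injective, and hence bijective for small $V$. To our knowledge this has remained open, even for small $V$.

### New results

Let $\delta:\mathfrak g\to\Lambda^2\mathfrak g$ be the transpose of the bracket. Let $s:\Omega(\mathfrak g)\to\Lambda\mathfrak g$ be the algebra homomorphism that equals $\delta$ on $S^1\mathfrak g$ and the identity on $\Lambda\mathfrak g$. The elements $P_i=s(d\psi_i)$ are the usual primitive generators of $(\Lambda\mathfrak g)^G$.

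Let $I\subset\Lambda\mathfrak g$ be the ideal generated by $\delta\mathfrak g$. Then $s$ maps $\Omega^{j,k}=S^j\mathfrak g\otimes\Lambda^k\mathfrak g$ onto $I^j\cap\Lambda^{2j+k}\mathfrak g$. The algebra $\operatorname{gr}\Lambda\mathfrak g=\bigoplus_j I^j/I^{j+1}$ is bigraded by
$$\operatorname{gr}^{j,k}=(I^j\cap\Lambda^{2j+k}\mathfrak g)/(I^{j+1}\cap\Lambda^{2j+k}\mathfrak g).$$
Write $\operatorname{res}:\Omega(\mathfrak g)\to\Omega(\mathfrak h)$ for restriction of forms, and $\overline{\operatorname{res}}$ for its composite with the projection to $\mathcal H\otimes\Lambda\mathfrak h$. We keep the same names for maps tensored with $V$.

**Theorem 1.** *Let $V$ be small. The rule $[s(F)]\mapsto\overline{\operatorname{res}}\,F$, for $F\in(\Omega^{j,k}\otimes V)^G$, is a well-defined bigraded isomorphism*
$$(\operatorname{gr}\Lambda\mathfrak g\otimes V)^G\ \xrightarrow{\ \sim\ }\ (\mathcal H\otimes\Lambda\mathfrak h\otimes V^T)^W.$$
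*It carries multiplication by $[P_i]\in\operatorname{gr}^{d_i-1,1}$ to multiplication by $d\psi_i$. In particular*
$$\sum_{j,k}\dim(\operatorname{gr}^{j,k}\otimes V)^G\,q^jy^k=P_W(V^T;q,y).$$

Thus (1) is a specialization of a two-variable identity, and the Reiner–Shepler conjecture becomes true for every small module after passing to the associated graded.

Let $\mathcal A\subset S\mathfrak h$ be the space of $W$-harmonic polynomials, so that $\mathcal A^*=\mathcal H$. The De Concini–Papi map $\Phi:\Lambda\mathfrak g\to\mathcal H\otimes\Lambda\mathfrak h$ is the transpose of $s:\mathcal A\otimes\Lambda\mathfrak h\to\Lambda\mathfrak g$ with respect to the Killing form. It induces
$$\Phi_V:(\Lambda\mathfrak g\otimes V)^G\to(\mathcal H\otimes\Lambda\mathfrak h\otimes V^T)^W.$$

**Theorem 2.**

(a) *$\Phi_V$ is an isomorphism for every small $V$.*

(b) *$\Phi_V$ is injective for all $V$ if and only if $\mathfrak g$ has type $A_1$ or $A_2$.*

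Both theorems rest on the following result, whose case of $0$-forms is Broer's theorem.

**Theorem 3.** *If $V$ is small, then $\operatorname{res}:(\Omega(\mathfrak g)\otimes V)^G\to(\Omega(\mathfrak h)\otimes V^T)^W$ is surjective.*

The proofs do not use (1), the classification of small modules, or a computer. The only inspection of types needed for Theorems 1, 2(a) and 3 concerns root systems of rank at most three. Section 3 deduces Theorems 1 and 2 from Theorem 3, which is proved in Sections 4–7.

## 2. Results used

Facts (F1), (F2) and (F5) hold for all connected reductive groups.

**(F1)** (Kostant [K1], Chevalley.) For a finite-dimensional module $U$ over $G$, respectively $W$, the graded $A$-module $(\mathbb C[\mathfrak g]\otimes U)^G$, respectively $(\mathbb C[\mathfrak h]\otimes U)^W$, is free of finite rank. The algebra $\mathcal H$ affords the regular representation of $W$. It satisfies Poincaré duality, with top class the product $\Delta$ of the positive roots. Also $\sum d_i=\nu+r$.

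**(F2)** (Broer [B].) For small $V$, restriction $(\mathbb C[\mathfrak g]\otimes V)^G\to(\mathbb C[\mathfrak h]\otimes V^T)^W$ is bijective.

**(F3)** (Kostant, Reeder [R, Cor. 4.2].) For small $V$, $\dim(\Lambda\mathfrak g\otimes V)^G=2^r\dim V^T$.

**(F4)** (Mustață, Eisenbud–Frenkel [M].) For semisimple $\mathfrak g$ and every $n$, the $n$-th jet scheme of the nilpotent cone is a reduced and irreducible complete intersection. Its equations are the coefficients of $z^0,\dots,z^n$ in the series $\psi_i(x_0+x_1z+\cdots)$.

**(F5)** (Luna's slice theorem [L].) Let $L$ be the centralizer of $x\in\mathfrak h$, let $A_L=\mathbb C[\mathfrak l]^L$, and let $B$ be the local ring of $A_L$ at $x$. Then $A\to A_L$ is étale at $x$. For every finite-dimensional $G$-module $U$, restriction gives
$$(\mathbb C[\mathfrak g]\otimes U)^G\otimes_AB\cong(\mathbb C[\mathfrak l]\otimes U)^L\otimes_{A_L}B.$$
The same holds for the groups $W\supset W_L$ acting on $\mathfrak h$.

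## 3. Theorem 3 implies Theorems 1 and 2

**Lemma 4.** *We have $I^{\nu+1}=0$. If $F\in(\Omega^{\nu,r})^G$ and $s(F)=0$, then $\operatorname{res}F=0$.*

*Proof.* Each $\delta y$ has rank at most $2\nu$, and the powers $y^{\nu+1}$ span $S^{\nu+1}\mathfrak g$. This proves the first claim.

The Jacobi identity gives $\sum_c(\delta e_c)^2=0$ for an orthonormal basis $(e_c)$ of $\mathfrak g$. So the polynomial map $y\mapsto(\delta y)^\nu$ is harmonic. Let $\mathfrak k$ be a compact real form compatible with $\mathfrak h$, and let $\mu$ be the standard Gaussian measure on the Euclidean space $i\mathfrak k$. The mean value property gives
$$\int e^{(t,y)}(\delta y)^\nu\,d\mu(y)=e^{(t,t)/2}(\delta t)^\nu .$$
The terms of degree $\nu$ in $t$ show that
$$\nu!\,s(F)=\int(\delta y)^\nu\wedge F(y)\,d\mu(y)$$
for $F=t^\nu\otimes a$, and hence for all $F\in\Omega^{\nu,r}$.

Suppose $F$ is invariant. Then so is the integrand, and $\operatorname{res}F=c\,\Delta\otimes h_1\wedge\dots\wedge h_r$ for a scalar $c$ and a fixed basis $(h_i)$ of $\mathfrak h$. For $y\in\mathfrak h$ and suitable root vectors, $\delta y=\sum_{\alpha>0}\alpha(y)\,e_\alpha\wedge e_{-\alpha}$. So on $\mathfrak h$ the integrand is $c\,\Delta(y)^2$ times a fixed nonzero top form.

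Every $y\in i\mathfrak k$ is conjugate to a point of $\mathfrak h$ where all roots are real, and almost every $y$ is regular. The integral is therefore nonzero if $c\neq0$. ∎

**Proof of Theorem 1.** Let $F\in(\Omega^{j,k}\otimes V)^G$ satisfy $s(F)\in I^{j+1}\otimes V$. We claim that $\overline{\operatorname{res}}\,F=0$. We may assume $j\le\nu$ and $k\le r$.

Take any $F'\in(\Omega^{\nu-j,r-k}\otimes V^*)^G$. Multiplying forms and contracting $V$ with $V^*$ gives $FF'\in(\Omega^{\nu,r})^G$, and $s(FF')\in I^{\nu+1}=0$. By Lemma 4, $\operatorname{res}F\cdot\operatorname{res}F'=0$.

By Theorem 3 for $V^*$, the elements $\overline{\operatorname{res}}\,F'$ exhaust $(\mathcal H^{\nu-j}\otimes\Lambda^{r-k}\mathfrak h\otimes (V^T)^*)^W$. The algebra $\mathcal H\otimes\Lambda\mathfrak h$ satisfies Poincaré duality, and its top class is $W$-invariant. The claim follows.

Hence the map is well defined. It is surjective by Theorem 3, and both sides have dimension $2^r\dim V^T$ by (F1) and (F3). The statement about $P_i$ holds because $s$ and $\overline{\operatorname{res}}$ are algebra homomorphisms. ∎

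**Proof of Theorem 2.** (a) Let $s_j$ be the restriction of $s$ to $S^j\mathfrak g\otimes\Lambda\mathfrak g$, and let $s_j^t$ be its transpose. The $\mathcal H^j$-component of $\Phi$ is $\overline{\operatorname{res}}\circ s_j^t$. The map $s$ is defined over $\mathfrak k$, where the Killing form is definite. So in each degree, $s_j^t$ is up to sign the Hermitian adjoint of $s_j$. Give $V$ a $\mathfrak k$-invariant Hermitian inner product.

Let $0\ne f\in(\Lambda^n\mathfrak g\otimes V)^G$. Since $s_0^tf=f$, there is a largest $j$ with $F:=s_j^tf\neq0$. Then $f$ is orthogonal to $I^{j+1}\otimes V$, whereas
$$\langle s(F),f\rangle=\pm\|F\|^2\ne0.$$
Thus $s(F)\notin I^{j+1}\otimes V$, and Theorem 1 gives $\overline{\operatorname{res}}\,F\ne0$. So the graded map $\Phi_V$ is injective. By (F3) it is bijective.

(b) Injectivity for all $V$ means that $\ker\Phi$ contains no nonzero $G$-submodule. Equivalently, $Z=s(\mathcal A\otimes\Lambda\mathfrak h)$ generates $\Lambda\mathfrak g$ as a $G$-module.

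Suppose $\mathfrak g$ is not of type $A_1$ or $A_2$. Then it has an abelian subalgebra $\mathfrak a$ of dimension $r+1$. In type $G_2$, take the three highest root spaces. In every other type there is a Levi subalgebra of type $A_3$ or $B_2$. Add its centre to an abelian nilradical of dimension $4$ in $\mathfrak{sl}_4$, or of dimension $3$ in $\mathfrak{sp}_4$.

Contraction with any $\delta y$ kills $\Lambda^{r+1}\mathfrak a$, so this line is orthogonal to $I$; this observation goes back to Kostant [K2]. Hence $I\cap\Lambda^{r+1}\mathfrak g$ is a proper submodule of $\Lambda^{r+1}\mathfrak g$. It contains $Z\cap\Lambda^{r+1}\mathfrak g$, because $\Lambda^{r+1}\mathfrak h=0$. So $Z$ does not generate.

In type $A_1$, all constituents of $\Lambda\mathfrak g$ are small, and (a) applies.

In type $A_2$, the only non-small constituent has highest weight $2\alpha$, where $\alpha$ is the highest root. Let $h=\alpha^\vee$ and $0\ne h'\in\ker\alpha$, and choose $c$ so that $p=h^2-ch'^2$ is harmonic. Apply $e_\alpha^2$ to $h\wedge\delta h$, to $s(p)$, and to their products with $h'$. We obtain nonzero multiples of $e_\alpha\wedge\delta e_\alpha$, of $(\delta e_\alpha)^2$, and of their products with $h'$. These span $\Lambda\mathfrak h\wedge\bigwedge_{\beta>0}e_\beta$, which is the whole $2\alpha$-weight space of $\Lambda\mathfrak g$. Together with (a), this shows that $Z$ generates. ∎

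## 4. A complex of jets

To allow induction, we define the following objects for any connected reductive $G$ and small $V$:
$$E=V^T,\qquad M^k=(\Omega^k(\mathfrak g)\otimes V)^G,\qquad N^k=(\Omega^k(\mathfrak h)\otimes E)^W,\qquad Q^k=N^k/\operatorname{res}M^k .$$
Here $k$ is the form degree. Our goal is $Q=0$. By (F2), $Q^0=0$.

The de Rham differential $d$ and contraction $\iota$ with the Euler field act on $Q$. On $k$-forms with coefficients of degree $j$, we have $d\iota+\iota d=j+k$. Hence:
$$\text{if }k\ge1\text{ and }Q^{k-1}=0,\text{ then }d:Q^k\to Q^{k+1}\text{ is injective.}\tag{2}$$

Let $R$ be the free supercommutative algebra on the coordinates of generic elements $x_m\in\mathfrak g$ (even, $m\geq0$) and $\theta_m\in\mathfrak g$ (odd, $m\ge1$). Put
$$x(z)=\sum_{m\ge0} x_mz^m,\qquad\theta(z)=\sum_{m\ge1}\theta_mz^m,\qquad\psi_i(x(z))=\sum_{m\ge0}\psi_{i,m}z^m .$$
Adjoin $G$-invariant variables $u_{i,m}$ (odd) and $w_{i,m}$ (even), for $1\le i\le r$ and $m\ge1$. We use three gradings:

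| | $x_m$ | $\theta_m$ | $u_{i,m}$ | $w_{i,m}$ |
|---|---|---|---|---|
| cohomological degree | $0$ | $1$ | $-1$ | $0$ |
| level | $m$ | $m$ | $m$ | $m+1$ |
| $x$-degree | $1$ | $0$ | $d_i$ | $d_i-1$ |

Define odd derivations, with a prime denoting $d/dz$, by
$$\begin{aligned}
dx&=\theta',& d\theta&=0,& du_{i,m}&=w_{i,m},& dw_{i,m}&=0,\\
\partial x&=-[\theta,x],&\partial\theta&=-\tfrac12[\theta,\theta],&\partial u_{i,m}&=\psi_{i,m},&\partial w_{i,m}&=-d\psi_{i,m}.
\end{aligned}$$
Invariance of $\psi_i$ gives $\partial\psi_{i,m}=0$. A check on generators then gives $\partial^2=d^2=\partial d+d\partial=0$.

The complex $(R^G,\partial)$ is the one studied by Fishel, Grojnowski and Teleman [FGT]. The operator $d$ deforms the adjoint action to the gauge action on connections, as in [FT]. We use no theorem from these papers.

Let $K=(R\otimes V)^G[u,w]$, and let $K^i_k$ be its part of cohomological degree $i$ and level $k$. We let $A$ act through $\psi_i\mapsto\psi_{i,0}$. The following properties are immediate.

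* By (F1), each $(K_k,\partial)$ is a bounded complex of free $A$-modules of finite rank, graded by $x$-degree.
* The map $d:K_k^i\to K_{k+1}^{i+1}$ is a differential operator over $A$ of order at most $1$.
* $K^i_k=0$ for $i>k$, and $K_k^k=M^k$ via $\theta_1=dx_0$.

Define $\pi:K\to N$ by restricting $x_0$ and $\theta_1$ to $\mathfrak h$ and sending all other variables to zero. Then $\pi\partial=0$, $\pi d=d\pi$, and $\pi=\operatorname{res}$ on $K^k_k$. Let $\widetilde K_k=\widetilde K_k(G,V)$ be the augmented complex
$$\cdots\xrightarrow{\partial}K_k^{k-1}\xrightarrow{\partial}K_k^k\xrightarrow{\pi}N^k\to0,$$
with $N^k$ in degree $k+1$. Thus $H^{k+1}(\widetilde K_k)=Q^k$.

**Lemma 5.** *Let $L$ be the centralizer of $x\in\mathfrak h$, let $L'$ be its derived group, and let $V'=V^{Z(L)^\circ}$, a small $L'$-module. If $\widetilde K_l(L',V')$ is exact for all $l\le k$, then $\widetilde K_k(G,V)$ is exact near the image of $x$ in $\operatorname{Spec}A$.*

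*Proof.* Choose basic invariants $\phi_j$ for $L$ adapted to $\mathfrak l=\mathfrak z\oplus\mathfrak l'$. Then $K(L,V)$ is the tensor product of $K(L',V')$ and a complex attached to $\mathfrak z$. In the latter, $\partial u_m=x_m$ and $\partial w_m=-(m+1)\theta_{m+1}$, so $\pi$ maps it quasi-isomorphically to $\Omega(\mathfrak z)$ with zero differential. By the Künneth formula, $\widetilde K_k(L,V)$ is exact.

We now compare $G$ with $L$ after tensoring with the ring $B$ of (F5). The two modules $N^k$ become equal. The complex $K(G,V)\otimes_AB$ becomes the complex of $L$-invariants in which $x_0\in\mathfrak l$, while the other $x_m$ and the $\theta_m$ still lie in $\mathfrak g=\mathfrak l\oplus\mathfrak l^\perp$.

Setting their $\mathfrak l^\perp$-components to zero is a quasi-isomorphism. To see this, filter by total degree in the variables $x_m,\theta_m$ with $m\ge1$. The filtration is finite in each level. The associated graded differential sends $x_m$ to $-[\theta_m,x_0]$ and kills the other generators. The determinant of $\operatorname{ad}x_0$ on $\mathfrak l^\perp$ is a unit of $B$. So the part of positive degree in the $\mathfrak l^\perp$-variables is an acyclic Koszul complex, and it remains acyclic on taking $L$-invariants.

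The resulting complex differs from $K(L,V)\otimes_{A_L}B$ only in that $u,w$ are attached to the $\psi_i$ rather than the $\phi_j$. On jets of $\mathfrak l$, write
$$\psi_{i,m}=\sum_j\sum_{l=1}^m c_{im}^{jl}\,\phi_{j,l}.$$
Here $c_{im}^{jl}$ is a polynomial of level $m-l$ in the $\phi_{j',l'}$, and $c_{im}^{jm}=\partial\psi_i/\partial\phi_j$. Substitute
$$u_{i,m}\mapsto\sum c_{im}^{jl}u^L_{j,l},\qquad w_{i,m}\mapsto d\Big(\sum c_{im}^{jl}u^L_{j,l}\Big).$$
This commutes with $\partial$ and $\pi$. It is triangular, and its diagonal blocks are the Jacobian matrix, which is invertible over $B$. So it is an isomorphism.

Thus $\widetilde K_k(G,V)\otimes_AB$ is exact. The ring $B$ is faithfully flat over the corresponding local ring of $A$, and the lemma follows. ∎

Taking $x$ regular, so that $L'$ is trivial, we obtain:
$$\widetilde K_k\otimes_A\operatorname{Frac}A\ \text{ is exact for every }k.\tag{3}$$

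## 5. The fibre at the origin

In this section $G$ is semisimple. We assume $E\neq0$, since otherwise $K=0$. Let $b$ be the least integer with $(S^b\mathfrak h\otimes\mathrm{sgn}\otimes E)^W\ne0$. Put $\overline K=K/A_+K$. All cohomology is taken with respect to $\partial$.

**Lemma 6.**

(a) *$H^i(\overline K)=0$ for $i<0$, and $H^0(\overline K_1)=0$.*

(b) *$H^0(\overline K_2)$ vanishes in $x$-degrees greater than $d_r-1+\nu-b$.*

(c) *If $H^0(\overline K_2)=0$, then $H^0(\overline K_k)=0$ for all $k\geq1$.*

*Proof.* Let $C=\big(R/(\psi_{i,m})_{m\ge0}\otimes V\big)^G$. By (F4), the $\psi_{i,m}$ form a regular sequence. Filtering by the number of $\theta$'s shows that the map $\overline K\to C[w]$ with $u\mapsto0$ is a quasi-isomorphism. The target lies in nonnegative degrees. So there is no negative cohomology, and $H^0(\overline K)$ is the space of $0$-cocycles of $C[w]$.

We first show that *every $0$-cocycle of $C$ has level zero*. Such a cocycle is a $V$-valued function on a jet scheme of the nilpotent cone. It is constant on the orbits of the kernel of $G(\mathbb C[z]/z^{n+1})\to G$. This kernel acts transitively on the jets over any regular nilpotent $x_0$, because the regular orbit is open in the cone and the orbit map is smooth. By (F4), these jets are dense and the scheme is reduced. So the function depends only on $x_0$.

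Now suppose $C[w]$ has a nonzero $0$-cocycle of positive level. It must involve $w$. The $w$'s have level at least $2$, which proves (a).

The operators $\partial/\partial w_{i,m}$ commute with the differential. Applying them, we obtain a cocycle that is homogeneous in level and has degree exactly one in $w$. Its $w$-coefficients are cocycles of $C$, and so have level zero. Hence, for a single $m\ge1$, it has the form
$$\Xi=\sum_iw_{i,m}F_i+\Xi_0,\qquad \partial\Xi_0=\sum_id\psi_{i,m}\,F_i ,$$
where $\Xi_0\in C$ and the $F_i\in\overline K_0$ are not all zero.

In level $2$, every nonzero cocycle already has this form, with $m=1$. By (F2), $\overline K_0\cong(\mathcal H\otimes E)^W$. By Poincaré duality, its top degree is $\nu-b$. This proves (b).

For (c), let $\ell$ be the even derivation of $R$ with $\ell x=z^mx'$ and $\ell\theta=z^m\theta'$. It commutes with $G$ and $\partial$, kills $x_0$, and preserves the ideal generated by all $\psi_{i,n}$. So it acts on $C$. The series
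$$\eta_i(z)=\sum_n d\psi_{i,n}\,z^n=(d\psi_i)_{x(z)}(\theta'(z))$$
satisfies $\ell\eta_i=(z^m\eta_i)'$. Hence $\ell(d\psi_{i,m})=(m+1)\,d\psi_{i,1}$. It follows that $(m+1)\sum_i w_{i,1}F_i+\ell\,\Xi_0$ is a nonzero cocycle of level $2$. ∎

**Proposition 7.** *The complexes $\widetilde K_0$ and $\widetilde K_1$ are exact. If $\mathfrak g$ has no factor of type $G_2$, then $\widetilde K_2$ is exact too.*

*Proof.* We first note that
$$b\geq1\ \text{ if the root system contains }B_2.\tag{4}$$
Indeed, take strongly orthogonal long roots with $\beta_1+\beta_2=2\alpha$ for a root $\alpha$. Suppose $0\ne v\in E$ is negated by both reflections $s_{\beta_1}$ and $s_{\beta_2}$. Representation theory of $\mathfrak{sl}_2\times\mathfrak{sl}_2$ then gives $e_{\beta_1}e_{\beta_2}v\ne0$, contradicting smallness.

The case $k=0$ is (F2). We treat $k=1$ and then $k=2$, by induction on the rank. Rank zero is trivial. By Lemma 5, the cohomology of $\widetilde K_k$ is supported at the origin, so it has finite length. We argue as in the Peskine–Szpiro acyclicity lemma, keeping track of degrees.

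Suppose the cohomology is nonzero. Let $i$ be minimal with $H^i=H^i(\widetilde K_k)\ne0$, and let $j$ be the $x$-degree of a nonzero homogeneous element of its socle. Since $A$ has global dimension $r$,
$$H^{i-r}(\widetilde K_k\otimes_A\mathbb C)\cong\operatorname{Tor}_r^A(H^i,\mathbb C).$$
By the Koszul resolution of $\mathbb C$, the right side is the socle of $H^i$ with degrees raised by $\nu+r$.

In cohomological degrees $\le0$, the complexes $\widetilde K_k\otimes_A\mathbb C$ and $\overline K_k$ have the same cohomology. Lemma 6(a),(b) therefore give $r\le i\le k+1$, and
$$i=r\ \Longrightarrow\ k=2\ \text{ and }\ j+b\le d_r-r-1.\tag{5}$$

If $k=1$, this forces $r=1$ and $H^i=Q^1$. But by (2), $Q^1$ embeds in $Q^2=0$. So $\widetilde K_1$ is exact. For $k=2$ there are three cases.

*Case $i=3$.* By (2), $H^3=Q^2$ embeds in $Q^3$, so $r=3$. The module $N^3=(S\mathfrak h\otimes\mathrm{sgn}\otimes E)^W$ starts in $x$-degree $b$. Since $d$ lowers $x$-degree by one, $j\ge b+1$. Now (5) gives $2b+5\le d_3$. Thus $\mathfrak g$ has type $B_3$ or $C_3$ and $b=0$, contradicting (4).

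*Case $i=2$, $r=1$.* The coordinates of $\partial\theta_2=-\frac12[\theta_1,\theta_1]$ span $\Lambda^2\mathfrak g^*$. So $\partial:K^1_2\to K_2^2$ is surjective, and $H^2=0$.

*Case $i=r\le2$.* The number $d_r-r-1$ equals $0,-1,0,1$ in types $A_1$, $A_1\times A_1$, $A_2$, $B_2$ respectively. By (4) and (5), the type is $A_1$, $A_2$ or $B_2$, and $j=0$. In $x$-degree zero, $\widetilde K_2$ is the complex
$$\operatorname{Hom}_G(\mathfrak g,V)\to\operatorname{Hom}_G(\Lambda^2\mathfrak g,V)\to\operatorname{Hom}_W(\Lambda^2\mathfrak h,E)$$
in degrees $1,2,3$. Up to sign, the first map is composition with the bracket, so it is injective.

For exactness in the middle, it suffices that $\Lambda^2\mathfrak h$ generate the kernel of the bracket $\Lambda^2\mathfrak g\to\mathfrak g$. In type $B_2$ this kernel is irreducible, of dimension $35$. In type $A_2$ it is $S^3\mathbb C^3\oplus(S^3\mathbb C^3)^*$. The diagram automorphism exchanges the two summands and preserves $\Lambda^2\mathfrak h$, so this line generates both.

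Each case gives a contradiction. ∎

**Corollary 8.** *Suppose $\mathfrak g$ has no factor of type $G_2$. For each $k\ge1$ there is an $A$-linear map $\gamma:K_k^1\to K_k^0$ with $\partial\gamma\partial=\partial$ on $K^0_k$.*

*Proof.* The complex $\widetilde K_2$ is bounded, exact and free, so it splits. Hence $H^0(\overline K_2)=0$, and Lemma 6(c) gives $H^0(\overline K_k)=0$.

The graded free complex $K_k$ is a direct sum of a minimal complex and complexes $A\xrightarrow{1}A$. The degree-zero term of the minimal complex is $A\otimes H^0(\overline K_k)=0$. So $\partial:K_k^0\to K_k^1$ is a direct sum of an isomorphism and a zero map. ∎

## 6. Factoring differential operators through $d$

Put $S=\mathbb C[\mathfrak h]=\mathbb C[t_1,\dots,t_r]$ and $\mathbb F=\operatorname{Frac}S$. Differential operators are always taken over $A$, and an operator of negative order is zero.

The derivations $\partial/\partial\psi_j$ extend uniquely to $\mathbb F$. So differential operators between free $A$-modules extend to $\mathbb F\otimes_A(-)$, compatibly with composition. The complex $(\mathbb F\otimes_AN,d)$ is the rational de Rham complex of $\mathfrak h$ with values in $E$. In particular, $\mathbb F\otimes_AN^0=\mathbb F\otimes E$ contains the space $E$ of constant functions.

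**Lemma 9.** *Let $\xi$ be a differential operator of order $\le m$ from $N^i$ to a free $A$-module of finite rank. Assume $\xi d=0$ if $i\geq1$, and $\xi(E)=0$ if $i=0$. Then $\xi=\xi'd$ for an operator $\xi'$ on $N^{i+1}$ of order $\le m-1$.*

*Proof.* We may take the target to be $A$. Put $\mathcal D_i=\operatorname{Diff}(N^i,A)$. Composition with $d$ makes $\mathcal D_\bullet$ a chain complex of free left $A$-modules. It is a version of the complex computing the $D$-module direct image under $\mathfrak h\to\mathfrak h/W$.

Averaging over $W$ exhibits $N$ as a direct summand of $\Omega(\mathfrak h)\otimes E$, compatibly with $A$ and $d$. So in Steps 1 and 2 we may replace $N$ by $\Omega(\mathfrak h)$.

*Step 1: the complex of principal symbols is exact in degrees $\ge1$.* This complex is $\operatorname{Hom}_A(N^\bullet,A)[p_1,\dots,p_r]$, with differential the transpose of $\sum_jp_j\,d\psi_j\wedge$.

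The extension of polynomial rings $A\subset S$ is finite and flat, so $\operatorname{Hom}_A(S,A)\cong S$ as an $S$-module. For $\Omega(\mathfrak h)$, we therefore get the Koszul complex of the $r$ elements
$$\sum_jp_j\,\partial\psi_j/\partial t_a\in S[p],\qquad 1\le a\le r.$$
The map $\psi:\mathfrak h\to\mathbb C^r$ is finite, so the locus where its Jacobian has rank $\le n$ has dimension $\le n$. Thus the common zero set of these elements in $\mathfrak h\times\mathbb C^r$ has dimension $\le r$. They form a regular sequence, which proves Step 1.

Step 1 has the following consequence.

(†) If $i\ge1$, $\zeta\in\mathcal D_i$, and both $\zeta$ and $\zeta d$ have order $\le n$, then there is $\zeta'\in\mathcal D_{i+1}$ such that both $\zeta'$ and $\zeta-\zeta'd$ have order $\le n-1$.

Iterating (†) proves the lemma for $i\ge1$. In particular, $\mathcal D_\bullet$ is a free resolution of $\mathcal M=\mathcal D_0/\mathcal D_1d$.

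*Step 2: $\mathcal M$ is torsion-free over $A$.* Let $Y=A/fA$ with $0\ne f\in A$. We must show that
$$\operatorname{Tor}_1^A(Y,\mathcal M)=H_1(\operatorname{Diff}(N^\bullet,Y))$$
vanishes. For $\Omega(\mathfrak h)$, this is the first Koszul homology of the commuting operators $D_a=\partial/\partial t_a$, acting on the right on $X=\operatorname{Diff}(S,Y)$. It suffices to show that $D_a$ is injective on $X_a=X/\sum_{c<a}XD_c$ for each $a$.

Let $\zeta\in X$. The operators $\zeta t_a^n$ have bounded order, so they lie in a finitely generated left $A$-module. Hence there is a relation
$$\sum_{n\le e}c_n\,\zeta t_a^n=0,\qquad c_n\in A,\quad c_e=1.$$
If $\zeta D_a=0$ in $X_a$, then $\zeta t_a^nD_a=-n\,\zeta t_a^{n-1}$ in $X_a$. Applying $D_a^e$ to the relation gives $e!\,\zeta=0$ in $X_a$. This proves Step 2.

*Step 3: the case $i=0$.* Over $\mathbb F$, write $\xi$ as a polynomial in the $D_a$ with coefficients on the left. Since $\xi(E)=0$, it has no constant term, so it factors through $d$ over $\mathbb F$. Its class in $\mathcal M$ is therefore torsion, and is zero by Step 2.

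Write $\xi=\xi'd$ with $\xi'\in\mathcal D_1$. As long as $\xi'$ has order at least $m$, (†) lets us lower its order without changing $\xi'd$. ∎

## 7. Proof of Theorem 3

Let $G$ be simple. Proposition 7 gives $Q^0=Q^1=0$. If $r\le2$, then $Q^2$ embeds in $Q^3=0$ by (2), and we are done. So assume $r\geq3$, in which case Corollary 8 applies.

We construct differential operators $\sigma_k^i:N^i\to K_k^i$ of order $\le k-i$, for all $i\ge0$ and all $k$, such that
$$\partial\sigma_k^i+d\sigma_{k-1}^i=\sigma_k^{i+1}d.\tag{6}$$

**The operators $\sigma^0_k$.** Let $\sigma_0^0:N^0\to M^0=K_0^0$ be the inverse of Broer's isomorphism. For $k\ge1$ put
$$\sigma_k^0=-\gamma\,d\,\sigma_{k-1}^0 .$$
This operator has order at most $k$. We claim that in $\mathbb F\otimes_AK$,
$$(\partial\sigma_k^0+d\sigma_{k-1}^0)v=0\qquad\text{for all }v\in E.\tag{7}$$

For $k=0$ this is trivial. For $k\geq1$ set $c=d\sigma^0_{k-1}v$. By induction,
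$$\partial c=-d\,\partial\sigma_{k-1}^0v=d^2\sigma_{k-2}^0v=0.$$
If $k=1$, we also have $\pi c=dv=0$. So in all cases $c$ is a $1$-cocycle of $\mathbb F\otimes_A\widetilde K_k$. By (3), $c=\partial c'$ for some $c'$. Then
$$\partial\sigma_k^0v=-\partial\gamma\partial c'=-c,$$
which proves (7).

**The operators $\sigma^{i+1}_k$.** Suppose the operators have been constructed up to upper index $i$. Put $\xi_k=\partial\sigma_k^i+d\sigma_{k-1}^i$, which has order $\le k-i$. If $i=0$, then $\xi_k(E)=0$ by (7). If $i\ge1$, then (6) for $i-1$ gives
$$\xi_kd=\partial(\partial\sigma_k^{i-1}+d\sigma_{k-1}^{i-1})+d(\partial\sigma_{k-1}^{i-1}+d\sigma_{k-2}^{i-1})=0 .$$
In both cases, Lemma 9 provides $\sigma_k^{i+1}$ of order $\le k-i-1$ satisfying (6).

**Conclusion.** The map $\sigma_i^i:N^i\to K_i^i=M^i$ has order zero, so it is $A$-linear. Put $\tau^i=\operatorname{res}\circ\,\sigma_i^i$. Then $\tau^0$ is the identity. Applying $\pi$ to (6) with $k=i+1$ gives $d\tau^i=\tau^{i+1}d$.

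Suppose $\tau^i$ is the identity. Then $\tau^{i+1}$ is the identity on the $A$-span of $dN^i$. This span contains
$$d\psi_j\wedge\omega=d(\psi_j\omega)-\psi_j\,d\omega\qquad(\omega\in N^i).$$
The $d\psi_j$ form an $\mathbb F$-basis of the rational $1$-forms on $\mathfrak h$, so the span has full rank in the free module $N^{i+1}$. Hence $\tau^{i+1}$ is the identity.

By induction, $\sigma_i^i$ is a right inverse of $\operatorname{res}:M^i\to N^i$ for every $i$. This proves Theorem 3, and with it Theorems 1 and 2. ∎
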